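\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On tensors that are determined by their singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Singular values classify complex matrices up to unitary changes of bases. We ask whether they also classify tensors, where the singular values are the critical values of the overlap with unit rank-one tensors. We prove that, for all but finitely many pairs $(a,k)$, a general tensor in $(\CC^a)^{\otimes k}$ is determined by its singular values among all tensors, up to unitary changes of bases, permutations of the factors and complex conjugation. Any $2a^{2k}$ of the singular values suffice. The tensor is moreover a real linear combination of its singular tuples, and these determine it up to a scalar.
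\end{abstract}

\section{Introduction}

Let $V=(\CC^a)^{\otimes k}$, with $a\geq2$, carry the standard Hermitian product. A tensor $T\in V$ defines the multilinear form $u_T(x_1,\dots,x_k)=\langle x_1\otimes\dots\otimes x_k,T\rangle$. We write $\partial_s$ for the gradient with respect to $x_s$. A product $x=x_1\otimes\dots\otimes x_k$ of unit vectors is a \emph{singular tuple} of $T$, with \emph{singular value} $\sigma>0$, if
$$\partial_su_T(x)=\sigma\,\overline{x_s},\qquad s=1,\dots,k.$$
The tensors $\sigma x$ are the critical rank-one approximations of $T$, and the largest $\sigma$ is the spectral norm. For real tensors the notion is due to Lim \cite{Lim}. The complex equations appeared in quantum information \cite{CHS}, \cite{WG}, where the largest singular value gives the geometric measure of entanglement. Hilling and Sudbery \cite{HS} found a polynomial equation for the singular values, and observed that most properties of the matrix case fail already for $2\times2\times2$ tensors.

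We call two tensors \emph{equivalent} if one is obtained from the other by the action of $U(a)^k$, a permutation of the factors, and possibly complex conjugation. Equivalent tensors have the same singular values. For matrices, counting multiplicities, the converse is the singular value decomposition. Does the converse hold for a general tensor of higher order? Unitary equivalence of general tensors can be decided through normal forms \cite{Kraus}, but these do not tell how much information the singular values contain.

The closest result we know concerns singular tuples in the bilinear setting of \cite{FO}, where the conjugation is omitted from the equations. In our format it reads as follows.

\begin{theorem*}[Turatti, Theorem 1.2 of \cite{Tur}]
If $k\geq3$, a general tensor of $V$ is determined up to a scalar by the set of all its bilinear singular tuples.
\end{theorem*}

Singular values present two further difficulties. A singular tuple imposes linear conditions on the tensor, while a singular value does not. Also, the Hermitian equations are only real algebraic, so we see just some of the solutions of their complexification, and which ones depends on $T$. Nevertheless the classification holds. Put
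$$h=a^{2k}+2\binom{a+1}2^k<2a^{2k},\qquad r=2a^k-k(a^2-1)-1.$$
A \emph{general} tensor is one outside a proper real algebraic subset of $V$.

\begin{theorem}\label{main}
Let $k\geq3$ and $a\geq a_0(k)$, where
$$\begin{array}{c|ccccccc}
k&3&4&5&6&7,8&9,10&\geq11\\\hline
a_0(k)&24&8&6&5&4&3&2
\end{array}$$
Let $T\in V$ be general and let $T'\in V$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ and $T'$ are equivalent.
\item[(ii)] $T$ and $T'$ have the same set of singular values.
\item[(iii)] $T$ and $T'$ have at least $h$ distinct singular values in common.
\end{enumerate}
\end{theorem}

The table contains every pair with $k\geq 3$ and $a^k>23^3$. For instance, a general pure state of eleven or more qubits is determined, up to local unitaries, relabelling and conjugation, by its critical overlaps with product states.

The proof also gives the expansion of a tensor in singular tuples, and the Hermitian version of Turatti's theorem. In the bilinear setting such an expansion was obtained by Draisma, Ottaviani and Tocino \cite{DOT}.

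\begin{theorem}\label{tuples}
Let $(a,k)$ be as in Theorem \ref{main} and let $T$ be general. Then $T$ is a real linear combination of any $r$ of its singular tuples, in a unique way. Every tensor that shares $h$ singular tuples with $T$, up to phases, is a multiple of $T$.
\end{theorem}

The strategy comes from the generic Torelli theorems of Carlson--Griffiths \cite{CG} and Donagi \cite{Don}: we recover the tensor from the differential of the map that sends it to its singular values. This differential gives the singular tuples as an abstract configuration of vectors, with no tensor structure. We determine the quadrics through the configuration by a Koszul complex and Bott's formula, the tools used in \cite{DOT} and \cite{Tur}. In our case the relevant cohomology groups do not all vanish, and we show that they cancel. The uniform position method of Harris \cite{Har} lets us work with any $h$ of the points. Finally, the quadrics and the singular values together reveal the $k$ factors of $V$.

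The table is used only to guarantee that $h$ singular values exist. Everything else is proved under the weaker hypothesis
\begin{equation}\tag{$*$}
k=3\text{ and }a\geq10,\qquad\text{or}\qquad(k-3)(a-1)\geq4.
\end{equation}
We do not settle Theorem \ref{main} for the finitely many pairs outside the table, nor do we treat factors of unequal dimensions. We do not claim that $h$ is optimal; at least $r=\dim V/U(a)^k$ values are needed. Generality cannot be dropped, since $e_1^{\otimes k}$ and $(e_1\otimes e_1+e_2\otimes e_2)\otimes e_1^{\otimes k-2}$ both have $1$ as their only singular value.

Section 2 complexifies the problem and collects the cohomological tools. Section 3 describes the equations, the monodromy and the number of real points of the critical locus. Section 4 reconstructs the tensor and proves the two theorems.

\section{Preliminaries}

Throughout, $k\geq3$, $m=a-1$, $n=km$ and $N=a^k$.

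\subsection{Singular values as critical values}

Let $x_s,y_s$, for $s=1,\dots,k$, be vectors of $a$ variables. Put $q_s=x_s\cdot y_s$, the bilinear product, and $q=q_1\cdots q_k$. Let $R_t$ and $R'_t$ be the spaces of forms of multidegree $(t,\dots,t)$ in $x$ and in $y$, and let
$$A=\bigoplus_tA_t,\qquad A_t=\bigoplus_{i+j=t}R_i\otimes R'_j.$$
The algebra $A$ is a tensor product of two Segre rings, so it is generated by $A_1=(V\oplus V)^*$ with quadratic relations. Notice that $q\in A_2$ and $\dim A_2=h$.

The group $G=GL_a^k$ acts by $(x_s,y_s)\mapsto(g_sx_s,g_s^{-t}y_s)$. It is transitive on
$$O=\{(x_1\otimes\dots\otimes x_k,\ y_1\otimes\dots\otimes y_k)\mid q_1=\dots=q_k=1\}\subset V\oplus V,$$
a variety of dimension $2n+1$. Let $\g$ be the quotient of $\gl_a^k$ by the tuples of scalars with sum zero. We write $\gl_{(s)}\subset\g$ for the $s$-th summand, and $1\in\g$ for the class of the identity of any summand. For $\gamma\in\g$, $u\in R_1$ and $v\in R_1'$ we put
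$$\gamma u=\sum_s(\gamma_sx_s)\cdot\partial_su,\qquad\gamma v=\sum_s(\gamma_s^ty_s)\cdot\partial_sv.$$
The dual $\g^*$ consists of the $k$-tuples of matrices with equal traces. A point $z\in O$ gives the tuple of rank-one projectors $P(z)=(x_sy_s^t)_s\in\g^*$. We set $\Pi=P(O)$ and $\gamma(z)=\gamma(P(z))=\sum_sy_s\cdot\gamma_sx_s$.

\begin{definition}
Let $f=u+v\in A_1$, with $u\in R_1$ and $v\in R_1'$. The \emph{critical locus} $Z=Z(f)\subset O/\{\pm1\}\subset\PP(V\oplus V)$ is the scheme of critical points of $f|_O$, taken up to sign.
\end{definition}

The equations of $Z$ are $\gamma u-\gamma v=0$ for $\gamma\in\g$. Equivalently,
\begin{equation}\label{crit}
\partial_su=\sigma y_s,\qquad\partial_sv=\sigma x_s,\qquad\text{where }\sigma=u(z)=v(z).
\end{equation}
In particular $(\gamma u)(z)=\sigma\gamma(z)$ at a critical point. Along a differentiable family of pairs $(f,z)$ with $z$ critical for $f$ we have
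\begin{equation}\label{der}
\dot\sigma=\tfrac12\dot f(z).
\end{equation}
These pairs form a vector bundle $\mathcal I$ over $O$, of total dimension $2N$. Hence $Z$ is finite and reduced for general $f$. By \eqref{der}, the numbers $\sigma^2$ at its points are then nonzero and distinct.

For $T\in V$ let $f_T=u_T(x)+\overline{u_T}(y)$, where the bar conjugates the coefficients. The $f_T$ make up a real form of $A_1$, so they are Zariski dense. A singular tuple $x$ of $T$ gives the critical point $(x,\bar x)$ of $f_T$, with the same $\sigma$.

Let $\Gamma$ be the group generated by $G$, the permutations of the factors and the exchange $x\leftrightarrow y$. Then $T$ and $T'$ are equivalent if and only if $f_{T'}\in\Gamma f_T$. Indeed, the exchange sends $f_T$ to $f_{\overline T}$, and the real polynomial invariants of $U(a)^k$, which separate its orbits, extend to $G$-invariants on $A_1$.

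\subsection{Cohomological ingredients}

We use K\"unneth's formula and the following two results. A sheaf or a complex is \emph{acyclic} if all its (hyper)cohomology vanishes, including in degree $0$.

\begin{theorem*}[Bott]
For $0\leq p\leq m$, the group $H^d(\PP^m,\Omega^p(t))$ is nonzero exactly when $d=0$ and $t>p$, or $d=p$ and $t=0$, or $d=m$ and $t<p-m$.
\end{theorem*}

\begin{theorem*}[Logarithmic Akizuki--Nakano vanishing, \S6 of \cite{EV}]
Let $D$ be a simple normal crossing divisor on a smooth projective variety $M$, and let $L$ be an ample line bundle. Then $H^d(\Omega_M^p(\log D)\otimes L^{-1})=0$ for $d+p<\dim M$.
\end{theorem*}

Let $X=(\PP^m)^k$. Write $\OO(t)=\OO(t,\dots,t)$, and let $\OO(\epsilon_s)$ be the hyperplane bundle of the $s$-th factor. We define $\cE$ by the first of the exact sequences
\begin{equation}\label{euler}
0\to\OO^{k-1}\to\bigoplus_s\OO(\epsilon_s)^a\to\cE\to0,\qquad0\to\OO\to\cE\to T_X\to0,
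\end{equation}
where $\OO^{k-1}$ consists of the tuples $(\tau_sx_s)_s$ with $\sum\tau_s=0$. Then $H^0(\cE)=\g$, and $\g\otimes R_t\to H^0(\cE(t))$ is onto for $t\geq0$.

\begin{lemma}\label{bott}
If $\nu\leq m$, then $\bigwedge^p\cE(-\nu)$ has no higher cohomology. For any $\nu$ and $0<d<n$, we have $H^d(\bigwedge^p\cE(-\nu))=0$ unless $\nu=a$ and $d\in\{n-p,n-p+1\}$.
\end{lemma}
\begin{proof}
The bundle is filtered by external products of the bundles $\bigwedge^{c_s}T_{\PP^m}(-\nu)=\Omega^{m-c_s}(a-\nu)$, with $\sum c_s\in\{p,p-1\}$. Such a factor has cohomology only in degree $0$ if $\nu<a$, in degree $m-c_s$ if $\nu=a$, and in degree $m$ if $\nu>a$.
\end{proof}

Let $u\in R_1$ define a smooth divisor $H_u\subset X$. The map
$$j_u:\cE\to\OO(1),\qquad\xi\mapsto\sum_s\xi_s\cdot\partial_su,$$
is then surjective. Its kernel $\cN\cong T_X(-\log H_u)$ has rank $n$ and determinant $\OO(m)$. Let $J=R/(\g u)$ be the Jacobian ring. Parts (c) and (d) of the next lemma are versions of classical theorems of Macaulay and Griffiths; see \cite{CG}.

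\begin{lemma}\label{jac}
Assume that $(k-2)m\geq3$ in (a), and that $(k-2)m\geq5$ in the other parts.
\begin{enumerate}
\item[(a)] The map $\g\to R_1$, $\gamma\mapsto\gamma u$, is injective.
\item[(b)] Contraction with $j_u$ maps $H^0(\bigwedge^2\cE)$ onto $H^0(\cN(1))$.
\item[(c)] If $w\in J_1$ and $wJ_1=0$, then $w=0$.
\item[(d)] $J_3\cong H^{m+3}(\Omega_X^{n-m-3}(\log H_u))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Koszul resolution $\dots\to\bigwedge^3\cE(-2)\to\bigwedge^2\cE(-1)\to\cN\to0$.

For (a) it is enough that $H^{p-2}(\bigwedge^p\cE(1-p))=0$ for $2\leq p\leq n+1$. For $p=2$ this holds because $k\geq3$, so each external product in the previous proof has a factor $\OO(-1)$. For $p\geq3$, Lemma \ref{bott} allows an exception only if $n-2m\in\{1,2\}$.

For (b) it is enough that $H^{p-2}(\bigwedge^p\cE(2-p))=0$ for $p\geq3$. An exception requires $n-2m\in\{3,4\}$.

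For $t\geq1$ we have $J_t=H^1(\cN(t-1))$. The sequences $0\to\bigwedge^p\cN\to\bigwedge^p\cE\to\bigwedge^{p-1}\cN(1)\to0$ give connecting maps
$$H^{p-1}\big(\textstyle\bigwedge^{p-1}\cN(t-p+1)\big)\to H^p\big(\bigwedge^p\cN(t-p)\big),\qquad2\leq p\leq n,$$
which commute with multiplication by $R$. For $t=1$ they are injective, since $H^{p-1}(\bigwedge^p\cE(1-p))\neq0$ requires $n-2m\in\{2,3\}$. So $J_1$ embeds in $H^n(\OO(m+1-n))=R_{n-2m-2}^*$. If $wJ_1=0$, the image of $w$ vanishes on $R_1R_{n-2m-3}=R_{n-2m-2}$, and (c) follows.

For $t=3$ and $p\leq m+3$ the connecting maps are isomorphisms. This gives (d), because $\bigwedge^{m+3}\cN(-m)=\bigwedge^{n-m-3}\cN^*$.
\end{proof}

\section{The critical locus}

From now on we assume $(*)$, which implies $(k-2)m\geq5$. Unless stated otherwise, $f=u+v$ is general.

We first realize $Z$ as a zero locus on a projective variety. Let $M=X\times X$, with coordinates $(x,y)$ and line bundles $\OO(i,j)=\OO(i)\boxtimes\OO(j)$. Let $D=\{q=0\}$, a simple normal crossing divisor. Consider the bundle of tuples $(\xi_s,\eta_s)_s$ with
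$$\xi_s\in(\OO(\epsilon_s)\boxtimes\OO)^a,\qquad\eta_s\in(\OO\boxtimes\OO(\epsilon_s))^a,\qquad\xi_s\cdot y_s+x_s\cdot\eta_s=0.$$
Let $\cG$ be its quotient by the tuples $(\tau_sx_s,-\tau_sy_s)_s$ with $\sum\tau_s=0$. It has rank $2n+1$. Viewing $(\xi,\eta)$ as a vector field, or forgetting $\xi$, we obtain exact sequences
\begin{gather}
0\to\OO\to\cG\to T_M(-\log D)\to0,\label{G1}\\
0\to\bigoplus_s\OO(\epsilon_s)\boxtimes\Omega_s(\epsilon_s)\to\cG\to\OO\boxtimes\cE\to0,\label{G2}
\end{gather}
where $\Omega_s$ is the cotangent bundle of the $s$-th factor. The sequence \eqref{G2} also holds with $x$ and $y$ exchanged. Applying $j_u$ to $\xi$ and $j_v$ to $\eta$ gives surjections $j_u:\cG\to\OO(1,0)$ and $j_v:\cG\to\OO(0,1)$. Each $\gamma\in\g$ gives the section $(\gamma_sx_s,-\gamma_s^ty_s)_s$, and these sections generate $\cG$ outside $D$.

Let $\pi:Y\to M$ be the $\PP^1$-bundle with $\pi_*\OO_Y(1)=\OO(1,0)\oplus\OO(0,1)$ and fibre coordinates $\lambda,\mu$. Then $H^0(\OO_Y(t))=A_t$. The map $[\lambda x:\mu y]$ to $\PP(V\oplus V)$ identifies the complement of $\Delta=\{\lambda\mu q=0\}$ with $O/\{\pm1\}$. Consider
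$$\delta_f=\lambda j_u+\mu j_v:\pi^*\cG\to\OO_Y(1).$$
It sends $\gamma$ to $\gamma u-\gamma v$, so its zero scheme outside $\Delta$ is $Z$.

\begin{lemma}\label{boundary}
Let $f$ be arbitrary. If $\delta_f$ vanishes at a point of $\Delta$, then $f$ vanishes there, together with its differential along the stratum of $\Delta$ through that point. Hence, for general $f$, the zero scheme of $\delta_f$ is $Z$.
\end{lemma}
\begin{proof}
At a zero there are scalars $\tau_s$ with $(\lambda\partial_su,\mu\partial_sv)=\tau_s(y_s,x_s)$. Thus $\lambda u=\mu v=\tau_sq_s$ for every $s$. If $\lambda=0$, all the $\tau_s$ and all the $\partial_sv$ vanish, and the claim follows. The case $\mu=0$ is symmetric. Otherwise some $q_s$ vanishes. Then $u=v=0$, and $d(\lambda u+\mu v)=\sum\tau_s\,dq_s$ involves only the indices with $q_s=0$. The last assertion follows from Bertini's theorem on each stratum.
\end{proof}

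Let $I_t\subset A_t$ be the space of forms vanishing on $Z$.

\begin{theorem}\label{ideal}
We have $I_1=\{\gamma u-\gamma v\mid\gamma\in\g\}$ and $I_2=I_1A_1$.
\end{theorem}
\begin{proof}
Let $t\in\{1,2\}$. The Koszul complex $K$ of $\delta_f$, with $K_p=\pi^*\bigwedge^p\cG\otimes\OO_Y(t-p)$ in degree $-p$, resolves $\OO_Z(t)$. By \eqref{G2}, the bundle $\bigwedge^p\cG(-i,-j)$ is filtered by the bundles
\begin{equation}\label{pieces}
\OO(b_1-i,\dots,b_k-i)\boxtimes\Big(\bigotimes_s\Omega_s^{b_s}(b_s\epsilon_s)\otimes\textstyle\bigwedge^c\cE(-j)\Big),\qquad\sum b_s+c=p.
\end{equation}

\textbf{Reduction to the terms with $p>t$.} The left term of \eqref{G2} is acyclic, and remains so after twisting by $\OO(1,0)$. With the symmetric sequence, this gives $H^0(K_1)=\g\otimes A_{t-1}$.

We also have $H^1(\bigwedge^2\cG)=0$. Indeed, take $i=j=0$ and $p=2$ in \eqref{pieces}. The pieces with $c=0$ are acyclic. Those with $c=1$ have no higher cohomology by \eqref{euler} and Bott's formula, and the piece with $c=2$ has none by Lemma \ref{bott}.

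It follows that the cokernel of $\g\otimes A_{t-1}\to A_t$ injects into $\HH^0(K_{\leq t})$. We want it to inject into $\HH^0(K)=H^0(\OO_Z(t))$, so it suffices to show that $\HH^{-1}(K_{>t})=0$.

For $p>t$ the only nonzero direct image of $K_p$ is $R^1\pi_*$. Therefore $\HH^{-1}(K_{>t})=\HH^{-2}(M,\cC)$, where $\cC$ is the total complex with terms
$$\cC_{i,j}=\textstyle\bigwedge^p\cG(-i,-j)\ \text{ in degree }-p,\qquad p=t+i+j,\quad i,j\geq1.$$
Its differentials are $j_u$, which lowers $i$, and $j_v$, which lowers $j$. Let $\cC'$ and $\cC''$ be the subcomplexes defined by $i\leq m$ and by $j\leq m$. We shall use that, for $1\leq i\leq m$, the piece \eqref{pieces} is acyclic unless $b_s\geq i$ for all $s$.

\textbf{The complexes $\cC'$ and $\cC''$ are acyclic.} Fix $1\leq i\leq m$. If $j$ runs over all integers, the bundles $\bigwedge^{t+i+j}\cG(-i,-j)$ form the Koszul complex of the surjection $j_v$, which is exact. So the $i$-th row of $\cC'$ is acyclic provided that the omitted terms, those with $j\leq0$, are acyclic. A non-acyclic piece of such a term has $ki\leq p\leq t+i$. This forces $k=3$, $t=2$, $i=1$, $j=0$, $b=(1,1,1)$ and $c=0$. But that piece has a factor $\Omega^1(1)$, so it is acyclic too. Hence $\cC'$ is acyclic, and by symmetry so is $\cC''$.

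\textbf{We have $\HH^{-1}(\cC'\cap\cC'')=0$.} A non-acyclic term with $i,j\leq m$ has $p\geq k\max(i,j)$, that is,
$$(k-2)\max(i,j)+|i-j|\leq t.$$
So $i=j$, and either $p=ki$ or $(k,i,p)=(3,1,4)$. If $p=ki$, the only non-acyclic piece is $\OO\boxtimes\bigotimes_s\Omega_s^i$, whose cohomology is in degree $p$. In the other case, the pieces with some $b_s=2$ have the acyclic factor $\Omega^2(1)$. The remaining one is $\OO\boxtimes(\Omega_1\otimes\Omega_2\otimes\Omega_3\otimes\cE)$, and by \eqref{euler} its cohomology is in degree $2=p-2$. In no case is there cohomology in degree $p-1$.

\textbf{Conclusion.} The sequence $0\to\cC'\cap\cC''\to\cC'\oplus\cC''\to\cC'+\cC''\to0$ now gives $\HH^{-2}(\cC'+\cC'')=0$. The terms of the quotient $\cC/(\cC'+\cC'')$ have $i,j>m$. For these,
$$\textstyle\bigwedge^pT_M(-\log D)(-i,-j)=\Omega_M^{2n-p}(\log D)(m-i,m-j)$$
has no cohomology in degrees less than $p$, by logarithmic vanishing. By \eqref{G1}, $\bigwedge^p\cG(-i,-j)$ has none in degrees less than $p-1$. Thus $\HH^{-2}$ of the quotient vanishes, and $\HH^{-2}(\cC)=0$.
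\end{proof}

Only some points of $Z(f_T)$ come from singular tuples. The next lemma shows that it does not matter which ones.

\begin{lemma}\label{mono}
As $f$ varies in $A_1$, the monodromy group of $Z(f)$ is the full symmetric group.
\end{lemma}
\begin{proof}
We show that the group is $2$-transitive and contains a transposition.

Consider the triples $(f,z,z')$, with $f$ arbitrary, such that $z=(x,y)$ and $z'=(x',y')\neq\pm z$ are critical and $\sigma(z)\neq0$. If $x'$ were proportional to $x$, then \eqref{crit} would make $y'$ proportional to $y$, and then $z'=\pm z$. So $[x]\neq[x']$, and likewise $[y]\neq[y']$.

The affine tangent spaces of the Segre variety at two points that differ in exactly $d$ factors meet in dimension $a$ if $d=1$, in dimension $2$ if $d=2$, and trivially if $d\geq3$. Such pairs of points have codimension $(k-d)m$. Moreover $T_zO$ lies in the direct sum of the tangent spaces at $x$ and at $y$. Call a triple \emph{special} if $x,x'$ or $y,y'$ differ in at most two factors. The special triples have dimension at most
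$$2N+2-(k-2)m\leq2N-3.$$
The other triples have $T_zO\cap T_{z'}O=0$, and they form an open subset of a vector bundle over an open subset of $O\times O$. This set is irreducible, which proves $2$-transitivity.

Now use the standard affine charts of $M$, in which $q_s$ is $1$ plus the product of the affine coordinate vectors. Where $uv\neq0$, the function $f$ has, up to sign, a single critical point on each fibre of $O\to M\setminus D$. It is nondegenerate, with value $2\sqrt{uv/q}$. So we may study $uv/q$ in place of $f$. Take one affine coordinate $p_s$ of $x_s$, for $s=1,2,3$, and the corresponding coordinate $p'_s$ of $y_s$. Put
$$u=1+p_1p_2+p_1p_3+p_2p_3+p_1p_2p_3,\qquad v=1+\tfrac14(p'_1p'_2+p'_1p'_3+p'_2p'_3).$$
The origin is critical for $uv/q$. The kernel of the Hessian is spanned by $p=(1,1,1)$, $p'=(2,2,2)$, and the cubic term is nonzero on it. This is a singularity of type $\mathrm A_2$, and it is versally unfolded because $O$ is embedded in $V\oplus V$. Thus $\mathcal I\to A_1$ is locally a double cover, branched along a smooth hypersurface germ $\Sigma$.

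For $f\in\Sigma$ let $z$ be this degenerate critical point, and let $\zeta\in T_zO\subset V\oplus V$ span the kernel of its Hessian. Differentiating the critical equations along $\Sigma$ shows that $T_f\Sigma=\zeta^\perp$. The first component of $\zeta$ has rank greater than one, as it does in the example.

Let $f$ be general in $\Sigma$. Suppose that it had another degenerate critical point $z'\neq\pm z$, with kernel vector $\zeta'$. The same differentiation would give $T_f\Sigma=\zeta'^\perp$, so $\zeta\in T_zO\cap T_{z'}O$. This is impossible, because special triples cannot cover a hypersurface. Suppose that $\delta_f$ had a zero on $\Delta$. Differentiating $f=0$ at that zero and using Lemma \ref{boundary}, we would get $T_f\Sigma=(\lambda x,\mu y)^\perp$. This contradicts the rank of $\zeta$.

So the zero scheme of $\delta_f$ on the projective variety $Y$ consists of one double point and of simple points. A small loop around $\Sigma$ induces a transposition.
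\end{proof}

We say that a subset of $Z$ is \emph{large} if it has at least $h$ points or is all of $Z$. Let $B=A/(I_1)$, and notice that $\dim B_1=r$ by Lemma \ref{jac}(a).

\begin{cor}\label{uniform}
For $t=1,2$, any $j$ points of $Z$ impose $\min(j,\dim B_t)$ conditions on $A_t$. In particular, a form of degree at most two that vanishes on a large subset vanishes on $Z$.
\end{cor}
\begin{proof}
By Lemma \ref{mono}, the general $f$ together with $j$ ordered distinct points of $Z(f)$ form an irreducible variety. Hence, for general $f$, all subsets of size $j$ impose the same number of conditions. By Theorem \ref{ideal}, $Z$ imposes $\dim B_t\leq h$ conditions.
\end{proof}

It remains to see that the singular tuples form a large subset. For real tensors, topological lower bounds for the number of singular values were studied in \cite{CZ}. Here we use the topology of $X\setminus H_u$.

\begin{prop}\label{count}
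If $a\geq a_0(k)$, a general $T\in V$ has at least $h$ distinct singular values.
\end{prop}
\begin{proof}
All the pairs in the table satisfy $(*)$. Let $u=u_T$. The function $-\log\big(|u|^2/\prod|x_s|^2\big)$ on $X\setminus H_u$ is proper and bounded below, and its critical points are the classes of the singular tuples. Its complexification is $-\log(uv/q)$. So its critical points are nondegenerate and have distinct values, as this is true for $Z(f_T)$. By the Morse inequalities, their number is at least the total Betti number of $X\setminus H_u$.

Let $a=2$. The Euler characteristic of $X\setminus H_u$ is the top Chern number of $\cN$, the coefficient of $t_1\cdots t_k$ in $\prod(1+2t_s)/(1+\sum t_s)$. Its absolute value is $k!\sum_{j=0}^k(-2)^j/j!$. For $k\geq11$ this exceeds $k!/8$, and $k!/8\geq4^k+2\cdot3^k=h$.

Let $a\geq3$. By Deligne \cite{Del}, $b_n(X\setminus H_u)=\sum_dh^d(\Omega^{n-d}(\log H_u))$, which is at least $\dim J_3$ by Lemma \ref{jac}(d). The ideal $(\g u)$ is contained in the ideal of the $ka$ partial derivatives of $u$, so
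$$\dim J_3\geq\binom{a+2}3^k-ka\binom{a+2}3\binom{a+1}2^{k-1}.$$
After division by $a^{2k}$, it suffices to have
$$\Big(\frac{(a+1)(a+2)}{6a}\Big)^k\Big(1-ka\Big(\frac3{a+2}\Big)^{k-1}\Big)\geq1+2\Big(\frac{a+1}{2a}\Big)^k.$$
For $a,k\geq3$, both factors on the left increase with $a$ and with $k$, and the right side decreases. At $(a,k)=(24,3)$, $(8,4)$, $(6,5)$, $(5,6)$, $(4,7)$ and $(3,9)$, the left side exceeds $1.4$ and the right side is less than $1.3$.
\end{proof}

\section{Reconstruction of the tensor}

We first show that the algebra $B$, with its two elements $f$ and $q$, determines the action of $\g$ on $u$. By Theorem \ref{ideal} and Lemma \ref{jac}(a), the map $\g\to B_1$, $\gamma\mapsto\gamma u$, is injective.

\begin{lemma}\label{intrinsic}
The image of $\g u$ in $B_1$ is $\{w\in B_1\mid qw\in fB_2\}$.
\end{lemma}
\begin{proof}
Let $\gamma\in\gl_{(s)}$. The matrix $\tilde\gamma=q(1-x_sy_s^t/q_s)\gamma$ has entries in $A_2$, and $\tilde\gamma^ty_s=0$. Hence the following holds in $B$:
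$$0=(\tilde\gamma x_s)\cdot\partial_su-(\tilde\gamma^ty_s)\cdot\partial_sv=q\,\gamma u-\frac q{q_s}(y_s\cdot\gamma x_s)\,u.$$
Since $u=f/2$ in $B$, this proves one inclusion.

Conversely, let $w=w_1+w_2\in R_1\oplus R'_1$ satisfy $qw\in fB_2$. In $A$, the element $qw$ lies in the ideal generated by $\g u$ and $\g v$. Taking bidegree $(2,1)$ we get
$$qw_1\in(\g u)R_1\otimes R_1'+R_2\otimes\g v.$$
The tensor $q$ identifies $R_1$ with the dual of $R'_1$. Contracting with $\g v^\perp\subset R_1$, we obtain $w_1\cdot\g v^\perp\subset(\g u)R_1$. When $v=\bar u$, the space $\g v^\perp$ is the Hermitian complement of $\g u$. So $R_1=\g u\oplus\g v^\perp$ for general $f$. Therefore $w_1J_1=0$, and $w_1\in\g u$ by Lemma \ref{jac}(c). In the same way $w_2\in\g v$, and $\g v=\g u$ in $B_1$.
\end{proof}

The next goal is to recover $\Pi$ from the finite set $P(Z)$. An element $Q\in\Sym^2\g$ is a quadratic form on $\g^*$. Substituting $\gamma u$ for each $\gamma$ gives $Q(u)\in R_2$, and $Q(u)(z)=\sigma^2Q(P(z))$ on $Z$.

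The \emph{symbol} of $Q$ is its image in $H^0(\Sym^2T_X)$. Equivalently, it is the restriction of $Q$ to
$$\Pi_0=\{(x_sy_s^t)_s\mid x_s\cdot y_s=0\text{ for all }s\}.$$
We write it as $\sum_{s\leq l}Q_{sl}$, where $Q_{sl}$ involves the factors $s$ and $l$.

\begin{lemma}\label{symbol}
Suppose that $Q(u)=0$. If $k\geq4$, the symbol of $Q$ is zero. If $k=3$, then $Q_{ss}=0$ for all $s$, and $Q_{23}$ vanishes whenever $(x_2,x_3)$ lies in
$$C_u=\{(x_2,x_3)\mid u(\cdot,x_2,x_3)=0\}\subset\PP^m\times\PP^m.$$
\end{lemma}
\begin{proof}
View $Q$ as a symmetric section of $\cE\otimes\cE$. Applying $j_u$ in the second slot gives a section of $\cN(1)$. By Lemma \ref{jac}(b) we can subtract a skew section from $Q$ and obtain $c\in H^0(\cE\otimes\cN)$, with symmetric part $Q$. Let $c_{sl}$ be its component in $T_s\otimes T_l$, where $T_s$ is the tangent bundle of the $s$-th factor.

Fix $x_s$, and let $X'\cong(\PP^m)^{k-1}$ be the corresponding fibre, with Lie algebra $\g'$. A covector $\eta$ at $x_s$ gives the section $c(\eta,\cdot)$ of $\cN|_{X'}$. We have $H^0(\cE|_{X'})=\g'\oplus\CC^m$, where $\CC^m\subset\CC^a$ is a complement of $x_s$. Writing $u(w)$ for the slice of $u$ at $w$ in the $s$-th factor, $j_u$ acts by
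$$(\gamma',w)\mapsto\gamma'u(x_s)+u(w).$$

\textbf{The case $k\geq4$.} For general $x_s$ this map is injective. Indeed, Lemma \ref{jac}(a) applies to the general tensor $u(x_s)$ of order $k-1$, the other $m$ slices are general, and $(*)$ gives $\dim\g'+m\leq a^{k-1}$. So $c(\eta,\cdot)=0$, and all the $c_{sl}$ vanish.

\textbf{The case $k=3$, diagonal terms.} Let $\Phi(x_1)=\det u(x_1)$. Let $\Lambda\subset\CC^a$ be a general subspace of dimension four, and choose a basis with $\Lambda=\langle e_1,\dots,e_4\rangle$. On $\PP\Lambda$ the surface $\Phi=0$ is smooth and $u(x_1)$ has corank at most one. The cofactors thus generate an ideal of codimension four, so by the Gulliksen--Neg\aa rd resolution \cite{GN} they are $a^2$ linearly independent forms on $\Lambda$.

Let $\Phi_\beta$ be the restriction to $\Lambda$ of the $\beta$-th partial derivative of $\Phi$. For $\beta\geq5$ it is the combination of cofactors with coefficient matrix $u(e_\beta)$. So it is a general element of their span, chosen independently of the previous ones. The quadrics on $\Lambda$ form a space $\mathcal Q$ of dimension $10$. The forms $F$ such that $\varphi F\in\sum_{\alpha<\beta}\mathcal Q\Phi_\alpha$ for some $0\neq\varphi\in\mathcal Q$ make up a set of dimension at most $10(a-1)+9<a^2$. Hence
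\begin{equation}\label{syz}
\textstyle\sum_\beta c_\beta\Phi_\beta=0\text{ with }c_\beta\in\mathcal Q\quad\Longrightarrow\quad c_5=\dots=c_a=0.
\end{equation}

Let $\eta$ be a linear form vanishing on $\Lambda$. Then $c_{11}(\eta,\cdot)$ is a section of $T_1(1)|_{\PP\Lambda}$, represented by a vector $(c_\beta)\in\mathcal Q^a$. Take $x_1\in\PP\Lambda$ with $\Phi(x_1)=0$, and let $x_2,x_3$ span the two kernels of $u(x_1)$. At this point of $X$ we have $\partial_2u=\partial_3u=0$, and $\partial_1u$ is a nonzero multiple of $(\Phi_\beta)$. Since $c(\eta,\cdot)$ lies in $\cN$, the form $\sum c_\beta\Phi_\beta$ vanishes at $x_1$. It is therefore a linear form times $\Phi$, so it lies in $\sum_{\alpha\leq4}\mathcal Q\Phi_\alpha$ by Euler's formula.

By \eqref{syz}, $c_{11}(\eta,\cdot)$ is tangent to $\PP\Lambda$. By continuity this holds for every $\Lambda$. Fixing $x_1$ and $\eta$ and varying $\Lambda$ with $x_1\in\Lambda\subset\eta^\perp$, we get $c_{11}=0$. Likewise $c_{22}=c_{33}=0$.

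\textbf{The case $k=3$, mixed terms.} By Bertini's theorem $C_u$ is smooth and irreducible, of dimension $a-2$. At its general point, the kernel of the matrix $U=u(\cdot,x_2,\cdot)$ is spanned by $x_3$. Let $\eta$ be a covector at $x_2$. As $c_{22}=0$, the section $c(\eta,\cdot)$ is a pair $(\gamma_1,\gamma_3)\in\g'$ with $\gamma_1^tU+U\gamma_3=0$. Then $U\gamma_3x_3=0$, so $\gamma_3x_3$ is proportional to $x_3$. This says that $c_{23}$ vanishes on $C_u$. By symmetry so does $c_{32}$.
\end{proof}

\begin{prop}\label{quadrics}
A quadric $Q\in\Sym^2\g$ of rank at most four that vanishes on $P(Z)$ vanishes on $\Pi$.
\end{prop}
\begin{proof}
Let $(\gamma_i)$ be a basis of $\g$. By Theorem \ref{ideal},
$$Q(u)=\sum_i(\gamma_iu-\gamma_iv)(w_i+w'_i),\qquad w_i\in R_1,\ w'_i\in R'_1.$$
In bidegree $(1,1)$ this gives $\sum\gamma_iu\otimes w'_i=\sum w_i\otimes\gamma_iv$. Both sides then lie in $\g u\otimes\g v$, say they equal $\sum d_{ij}\gamma_iu\otimes\gamma_jv$. Put $Q'=\sum d_{ij}\gamma_i\gamma_j$. Since the $\gamma_iu$ are independent, and so are the $\gamma_iv$, the other two bidegrees read
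$$(Q-Q')(u)=0,\qquad Q'(v)=0.$$
We apply Lemma \ref{symbol} to $Q-Q'$ and, with $x$ and $y$ exchanged, to $Q'$. If $k\geq4$, the symbol of $Q$ is zero.

Let $k=3$. Then $Q_{ss}=0$, and $Q_{23}(x;y)=0$ whenever $x=(x_2,x_3)\in C_u$, $y=(y_2,y_3)\in C_v$ and $x_s\cdot y_s=0$. As $Q$ is a sum of two products of linear forms, $Q_{23}$ is a bilinear form of rank at most four in $x$ for fixed $y$, and in $y$ for fixed $x$.

Take $y$ general in $C_v$. Since $v$ is general with respect to $u$, the intersection of $C_u$ with $\PP(y_2^\perp)\times\PP(y_3^\perp)$ is reduced of the expected dimension $a-4$. Segre varieties are arithmetically Cohen--Macaulay, so the ideal of this linear section is generated by the slices of $u$. Hence $Q_{23}(\cdot;y)$ is the restriction of a slice $u(w,\cdot,\cdot)$ to $y_2^\perp\times y_3^\perp$. Matrices of corank $d$ have codimension $d^2$. So if $w\neq0$, this restriction has rank at least $a-\sqrt{a-1}-2\geq5$. Thus $w=0$.

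We have shown that $Q_{23}(x;y)=0$ for all $y\in C_v$ and all $x$ with $x_s\cdot y_s=0$. Now fix a general $x$ and repeat the argument with $v$ in place of $u$. It gives $Q_{23}=0$. In the same way $Q_{12}=Q_{13}=0$.

So the symbol of $Q$ vanishes for every $k$. By the sequence $0\to\cE\to\Sym^2\cE\to\Sym^2T_X\to0$, there is $\gamma\in\g$ with $Q=1\cdot\gamma$ in $H^0(\Sym^2\cE)$. The points of $\Pi$ lie in the image of $\cE^*\to\g^*$, so $Q=\gamma$ on $\Pi$. Then $\gamma u$ vanishes on $Z$, and $\gamma=0$.
\end{proof}

The variety $\Pi$ is preserved by transposition in any subset $S$ of the factors. The next proposition excludes these partial transpositions, and also shows that the critical points determine $u$.

\begin{prop}\label{partial}
Let $S\subset\{1,\dots,k\}$ with $|S|\leq k/2$. Let $w\neq0$ be a multilinear form in the $y_l$ for $l\in S$ and the $x_l$ for $l\notin S$. Suppose that, for every $s\notin S$, the vector $\partial_sw$ is a multiple of $y_s$ at each point of a large subset of $Z$. Then $S=\emptyset$ and $w\in\CC u$.
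\end{prop}
\begin{proof}
For a set $S'$ of factors, write $R_{S'}$ and $R'_{S'}$ for the multilinear forms in the corresponding $x$ and $y$ variables. Let $L_s$ be the span of the entries of $\partial_su$, and $L_s'$ that of the entries of $\partial_sv$. We need two facts.

First, the flattening of a nonzero element of $L_s$ at any factor has rank at least $\min(a,3)$. Indeed, $L_s$ is a general $a$-dimensional space of $a\times a^{k-2}$ matrices, and by $(*)$ the matrices of smaller rank have codimension at least $a$.

Second, if $F$ is multilinear in the $x_l$ with $l\neq s$, and $x_{s\alpha}F=\gamma_\alpha u$ for all $\alpha$, then $F\in L_s$. To see this, let $\varepsilon_\alpha\in\gl_{(s)}$ be given by $\varepsilon_\alpha x_s=x_{s\alpha}e_1$. The quadric $Q=\gamma_\alpha\varepsilon_\beta-\gamma_\beta\varepsilon_\alpha$ has $Q(u)=0$, so it vanishes on $\Pi$ by Proposition \ref{quadrics}. Thus $\gamma_\alpha(z)x_{s\beta}=\gamma_\beta(z)x_{s\alpha}$, and $\gamma_\alpha(z)=0$ whenever $x_{s\alpha}=0$. This forces $\gamma_\alpha\in\gl_{(s)}$ and $\gamma_\alpha x_s=x_{s\alpha}\xi$ for some vector $\xi$. Then $F=\xi\cdot\partial_su$.

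Both facts hold for $v$ as well. Now fix $s\notin S$, put $S_1=S\cup\{s\}$, and let $S_2\neq\emptyset$ be the complement of $S_1$. Define
$$E=\{F\in R_{S_2}\mid FR_{S_1}\subset\g u\},\qquad E'=\{F\in R'_{S_1}\mid FR'_{S_2}\subset\g v\}.$$
By the two facts, $E=L_s$ if $S=\emptyset$, and $E=0$ otherwise. Likewise $E'=L'_l$ if $S_2=\{l\}$, and $E'=0$ otherwise.

The form
$$\varphi_{\alpha\beta}=y_{s\alpha}\frac{\partial w}{\partial x_{s\beta}}-y_{s\beta}\frac{\partial w}{\partial x_{s\alpha}}\in R_{S_2}\otimes R'_{S_1}$$
vanishes on a large subset. By Corollary \ref{uniform} and Theorem \ref{ideal}, its product with any element of $R_{S_1}\otimes R'_{S_2}$ lies in $\g u\otimes R'_1+R_1\otimes\g v$. The map $R_{S_2}/E\to\operatorname{Hom}(R_{S_1},R_1/\g u)$ is injective, as is its analogue for $E'$. Their tensor product is injective too, so
$$\varphi_{\alpha\beta}\in E\otimes R'_{S_1}+R_{S_2}\otimes E'.$$

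Suppose that $S\neq\emptyset$, so that $E=0$. If $|S_2|\geq2$, then $\varphi_{\alpha\beta}=0$. If $|S_2|=1$, then $k\leq4$, and $(*)$ gives $a\geq3$. Since $\varphi_{\alpha\beta}$ involves only two coordinates of $y_s$, the first fact again gives $\varphi_{\alpha\beta}=0$. As $w$ does not involve $y_s$, it follows that $\partial_sw=0$, a contradiction.

So $S=\emptyset$, $E=L_s$ and $E'=0$. The entries of $\partial_sw$ then lie in $L_s$, that is, $w\in\gl_{(s)}u$. This holds for every $s$, and $\gl_{(1)}\cap\gl_{(2)}=\CC\cdot1$. By Lemma \ref{jac}(a), $w\in\CC u$.
\end{proof}

Let $\mathcal U\subset A_1$ be a dense, $\Gamma$-invariant, Zariski open set on which all the previous statements about general $f$ hold.

\begin{theorem}\label{recon}
Let $f,f'\in\mathcal U$. Let $z_1,\dots,z_j$ and $z'_1,\dots,z'_j$ be points of $O$ that represent large subsets of $Z(f)$ and $Z(f')$. Suppose that $f(z_i)=f'(z'_i)$ for all $i$, and that the two evaluation maps $A_1\to\CC^j$ have the same image $W$. Then $f'\in\Gamma f$.
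\end{theorem}
\begin{proof}
Let $B$ and $B'$ be the algebras attached to $f=u+v$ and $f'=u'+v'$. By Corollary \ref{uniform}, evaluation identifies $B_1$ with $W$ and embeds $B_2$ in $\CC^j$. Since $B$ has quadratic relations, it is the quotient of $\Sym W$ by the ideal generated by the kernel of the coordinatewise product $\Sym^2W\to\CC^j$. The same is true of $B'$. We obtain an isomorphism $B\cong B'$ compatible with evaluation. It sends $f$ to $f'$ and $q$ to $q$, since $q=1$ on $O$.

By Lemma \ref{intrinsic}, it sends $\g u$ to $\g u'$. Dividing by the common values $\sigma_i\neq0$, we find a linear automorphism $\theta$ of $\g$ with
$$\theta(1)=1,\qquad\gamma(z_i)=(\theta\gamma)(z'_i)\quad\text{for all }\gamma\text{ and }i.$$
In the hyperplane of $\g^*$ where the trace is $1$, the variety $\Pi$ is cut out by $2\times2$ minors, which are quadrics of rank four. If $Q$ is such a minor, then $\theta Q$ vanishes at the points $P(z'_i)$. By Corollary \ref{uniform} and Proposition \ref{quadrics}, it vanishes on $\Pi$. The same applies to $\theta^{-1}$. So the dual map $\theta^*$ preserves $\Pi$, and it sends $P(z'_i)$ to $P(z_i)$.

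The map $\theta^*$ also preserves $\Pi_0$, the traceless part of the closed cone over $\Pi$. Now $\Pi_0$ is a product of $k$ cones, each of which spans $\mathfrak{sl}_a$ and is singular exactly at its vertex. The components of the singular locus of $\Pi_0$ are permuted by $\theta^*$, and hence so are the $k$ summands $\mathfrak{sl}_a$. Therefore $\theta^*|_\Pi$ is a permutation of the factors followed by an affine automorphism of each factor.

Each of these automorphisms extends to a linear automorphism of the $a\times a$ matrices that preserves the trace and the matrices of rank one. By the theorem of Marcus and Moyls \cite{MM}, a linear map preserving rank one has the form $P\mapsto gPg'$ or $P\mapsto gP^tg'$. The trace condition gives $g'=g^{-1}$.

After acting on $f'$ by $\Gamma$, we may thus assume that $P(z'_i)$ is obtained from $P(z_i)$ by transposing the factors in a fixed set $S$. The exchange $x\leftrightarrow y$ replaces $S$ by its complement, so we may take $|S|\leq k/2$. Let $w$ be $u'$ with $y_l$ substituted for $x_l$, for $l\in S$. By \eqref{crit} for $f'$, Proposition \ref{partial} applies to $w$. Hence $S=\emptyset$ and $u'=cu$. By symmetry $v'=c'v$. Finally $uv/q$ and $u'v'/q$ take the same nonzero value $\sigma_1^2$ at $z_1$, so $cc'=1$. Thus $f'$ is obtained from $f$ by a scalar element of $G$.
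\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{count}.

The tensors $T$ that share $h$ singular values with an inequivalent tensor form a semialgebraic set. We must show that it has empty interior. Suppose not. We use semialgebraic choice and the generic smoothness of semialgebraic maps \cite{BCR}. They give a ball of tensors $T$, with $f_T\in\mathcal U$, on which the following depend smoothly on $T$: an inequivalent tensor $T'$, distinct common singular values $\sigma_1,\dots,\sigma_h$, and corresponding critical points $z_i$ of $f_T$ and $z'_i$ of $f_{T'}$.

Let $W,W'\subset\CC^h$ be the images of $A_1$ under evaluation at the $z_i$ and at the $z'_i$. By \eqref{der}, the image of the differential of $T\mapsto(\sigma_1,\dots,\sigma_h)$ has complexification $W$. So this map has rank $r$, by Corollary \ref{uniform}.

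The semialgebraic set $V/U(a)^k$ has dimension $r$, by Lemma \ref{jac}(a). The orbits of the tensors $T'$ with $f_{T'}\notin\mathcal U$ form a nowhere dense subset of it, of dimension less than $r$. Every tensor has finitely many singular values, by the semialgebraic Sard theorem. So the $h$-tuples of singular values of these $T'$ form a set of dimension less than $r$. We can therefore choose $T$ in the ball with $f_{T'}\in\mathcal U$.

At this $T$, formula \eqref{der} applied to $T'$ gives $W\subset W'$. Both spaces have dimension $r$, so they are equal. Theorem \ref{recon} now says that $T$ and $T'$ are equivalent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tuples}]
Let $x^1,\dots,x^r$ be distinct singular tuples of $T$. By Corollary \ref{uniform}, the vectors $(x^i,\overline{x^i})$ are a basis of $I_1^\perp\subset V\oplus V$. The vector $(T,\overline T)$ lies in $I_1^\perp$, because $\gamma u$ and $\gamma v$ both take the value $\langle\gamma T,T\rangle$ on it. So $(T,\overline T)=\sum c_i(x^i,\overline{x^i})$ for unique $c_i\in\CC$. Conjugating and exchanging the two components shows that the $c_i$ are real. The second assertion is Proposition \ref{partial} with $S=\emptyset$.
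\end{proof}

\subsection{A remark on the field of invariants}

For a square matrix $T$, the coefficients of $\det(t-TT^*)$ generate the unitary invariants. Its analogue for tensors, in the spirit of \cite{HS}, is
$$\chi_f(t)=\prod_{z\in Z(f)}\big(t-\sigma(z)^2\big),$$
whose coefficients are rational functions of $f$.

\begin{cor}
Under $(*)$, the coefficients of $\chi_f$ generate the field $\CC(A_1)^\Gamma$ of rational functions of $T$ and $\overline T$ that are invariant under equivalence.
\end{cor}
\begin{proof}
Rational invariants that separate general orbits generate the field of invariants \cite[Lemma 2.1]{PV}. Suppose that the coefficients do not separate them. Then the pairs $(f,f')\in\mathcal U\times\mathcal U$ with $\chi_f=\chi_{f'}$ and $f'\notin\Gamma f$ dominate the first factor. So $f'$ can be chosen locally as a holomorphic function of $f$. Match the points of $Z(f)$ and $Z(f')$ by their critical values. By \eqref{der}, the evaluation maps of $A_1$ at the two sets have the same image, as in the proof of Theorem \ref{main}. This contradicts Theorem \ref{recon}.
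\end{proof}

\end{document}
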